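\documentclass{amsart}
\usepackage{amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\ri}{\prec_{\sf right}}
\newcommand{\dis}{\prec_{\sf disj}}
\newcommand{\sri}{\ll_{\sf right}}

\title[The quasi-right-veering criterion]{A short proof of the quasi-right-veering criterion for non-loose links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ito and Kawamuro characterized the non-loose transverse links as those whose closed braid representatives are all quasi-right-veering. We give a simpler proof. If a braid is not quasi-right-veering, then a loop of arcs in the pages sweeps out a sphere in its complement, and the characteristic foliation of this sphere has a closed leaf. The leaf is found directly from the Thurston--Winkelnkemper form, without open book foliations or convex surfaces.
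\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A contact $3$-manifold is either tight or overtwisted, and the same alternative applies to the complement of a transverse link. The link is \emph{loose} if some overtwisted disk misses it, and \emph{non-loose} if none does. For closed manifolds, Honda, Kazez and Mati\'c turned the alternative into a question about arcs on surfaces.

\begin{theorem}[{\cite[Theorem 1.1]{HKM}}]\label{thm:HKM}
Tightness of a closed contact $3$-manifold is equivalent to all of its supporting open books having right-veering monodromy.
\end{theorem}

A closed braid in an open book also has a monodromy, which is a mapping class of the page with marked points. This monodromy can fail to be right-veering even in a tight manifold. Ito and Kawamuro \cite{IK} found the weaker condition that matches non-looseness and called it \emph{quasi-right-veering} (Definition~\ref{def:qrv}). We give a simpler proof of their main theorem.

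\medskip
\noindent{\bf Theorem~\ref{thm:main}.}
{\em Let $\T$ be a transverse link in a closed contact $3$-manifold $(M,\xi)$. Then $\T$ is non-loose exactly when all closed braids that represent it, in all open books supporting $(M,\xi)$, are quasi-right-veering.}
\medskip

The link may be empty. That case, together with a lemma on arcs \cite[Lemma 5.2]{HKM}, is Theorem~\ref{thm:HKM}, which we do not use.

The main task is to produce an overtwisted disk from a braid that is not quasi-right-veering. In \cite{IK}, following \cite{IKvis}, a disk is assembled from a movie of its slices. The singular points of its open book foliation and their signs show that it is a transverse overtwisted disk, and the theory developed in \cite{IKfol} then supplies a genuine overtwisted disk. Other routes are known for the empty link. Goodman's sobering arcs \cite{Go} give surfaces that violate the Bennequin inequality, and \cite{HKM} uses convex surfaces and bypasses. Feller, Lewark and Orbegozo Rodriguez \cite{FLO} stabilize the open book until some left-veering arc has interior disjoint from its image; see also Wand \cite{Wa}.

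Our argument works with the explicit contact form of the given open book. Away from the binding, Legendrian curves nearly stay in one page. Near the binding, a Legendrian curve that drifts against the orientation of the binding advances through the pages, and it advances as far as we like if it stays close enough. A chain of arcs moving to the right therefore carries a closed Legendrian curve that goes once around the open book. This curve lies on a sphere swept out by arcs in the pages, and one sees at once that it is a closed leaf of the characteristic foliation. Apart from the standard normalization of the contact form (Lemma~\ref{lem:form}), the only tool is the intermediate value theorem. There is no analysis of singular points, no Legendrian realization principle, no Bennequin inequality and no change of open book.

The idea of following the chain of arcs through successive pages comes from \cite{HKM,IKvis,IK}. The converse implication is not new. We give a condensed form of the argument of \cite{HKM}, as adapted to links in \cite{IK}, and it rests on the same general theorems as it does there.

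Sections~\ref{sec:braids} and~\ref{sec:qrv} recall the background, and Section~\ref{sec:proof} contains the proof.

\section{Closed braids as mapping classes and their contact forms}\label{sec:braids}

Manifolds are connected and oriented, and contact structures are positive and cooriented. An \emph{overtwisted disk} is an embedded disk with Legendrian boundary whose contact framing equals the framing given by the disk. The other usual definitions give the same class of overtwisted manifolds \cite[Sections 4.5 and 4.6]{Ge}.

\subsection{The distinguished monodromy}

Let $S$ be a compact surface with non-empty boundary and $P$ a finite set of interior points. Fix a collar $\partial S\times[0,1]$ disjoint from $P$, with coordinates $(z,r)$. Here $r=0$ on $\partial S$, and $z$ increases along the orientation of $\partial S$. Let $\psi$ be a diffeomorphism of $(S,P)$ that is the identity on the collar, and put
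\[
M_\psi=(S\times\R)/\!\sim,\qquad (x,t+1)\sim(\psi(x),t),\qquad (x,t)\sim(x,t')\ \text{ for }x\in\partial S .
\]
We call $t$ the \emph{height}. The \emph{pages} are the images of the surfaces $S\times\{t\}$. Their common boundary is the \emph{binding} $B$, and $(r,2\pi t)$ are polar coordinates around it.

The image $L$ of $P\times\R$ is a \emph{closed braid}, that is, a link in $M_\psi\setminus B$ positively transverse to the pages. Every closed braid in an open book takes this form once we cut along a page and straighten the strands. The mapping class of $\psi$ on $(S,P)$ is the \emph{distinguished monodromy} of $L$. It is defined up to conjugation by diffeomorphisms of $S$ that fix $\partial S$ pointwise.

A contact form $\lambda$ on $M_\psi$ is \emph{adapted} if $\lambda>0$ on $B$ and $d\lambda>0$ on the interior of each page. The braid $L$ \emph{represents} the transverse link $\T\subset(M,\xi)$ if there are an adapted form $\lambda$, positive on $L$, and a contactomorphism $(M_\psi,\ker\lambda)\to(M,\xi)$ that takes $L$ to $\T$.

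\subsection{The Thurston--Winkelnkemper form}

Suppose that $L$ represents $\T$ by means of $\lambda$. As in \cite{TW}, choose a smooth family of $1$-forms $\eta_t$ on $S$ such that
\[
d\eta_t>0\ \text{ on the interior},\qquad \eta_t=(2-r^2)\,dz\ \text{ on the collar},\qquad \eta_{t+1}=\psi^*\eta_t .
\]
Choose $r_0\in(0,1)$ such that $\lambda(\partial_z)>0$ for $r\le r_0$. Let $\rho$ be a smooth function on $S$ that equals $r^2$ near $\partial S$, is a non-decreasing function of $r$ on the collar, and equals $1$ outside $\{r\le r_0\}$. Then
\[
\lambda_K=\eta_t+K\rho\,dt
\]
is a smooth $1$-form on $M_\psi$. The next lemma is Giroux's uniqueness argument \cite{Gi} with the braid carried along.

\begin{lemma}\label{lem:form}
For all large $K$, the form $\lambda_K$ is contact and $(M_\psi,\ker\lambda_K,L)$ is contactomorphic to $(M,\xi,\T)$.
\end{lemma}

\begin{proof}
Put $\sigma=\rho\,dt$ and $\mu_s=(1-s)\lambda+s\eta_t$ for $s\in[0,1]$. Then
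\[
(\mu_s+K\sigma)\wedge d(\mu_s+K\sigma)=\mu_s\wedge d\mu_s+K(\sigma\wedge d\mu_s+\mu_s\wedge d\sigma).
\]
The form $\sigma\wedge d\mu_s$ is positive off $B$. The form $\mu_s\wedge d\sigma=\mu_s(\partial_z)\,dz\wedge d\rho\wedge dt$ is non-negative, and it is positive along $B$. So the coefficient of $K$ is a positive volume form. Also $\sigma>0$ on $L$. Thus $\mu_s+K\sigma$ is contact and positive on $L$ for all $K\ge0$ when $s=0$, and for all $s$ when $K$ is large. This joins $\lambda$ to $\lambda_K$ through contact forms positive on $L$. Gray stability and isotopy extension for transverse links \cite[Sections 2.2 and 2.6]{Ge} finish the proof.
\end{proof}

Let $\gamma$ be a path in the interior of $S$. The path $(\gamma(s),t(s))$ is Legendrian for $\lambda_K$ precisely when
\begin{equation}\label{eq:lift}
\dot t=-\frac{\eta_t(\dot\gamma)}{K\rho(\gamma)} .
\end{equation}
We then call it a \emph{lift} of $\gamma$. For a fixed path and a fixed initial height, the lift exists for large $K$ and stays within $O(1/K)$ of that height.

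\subsection{General facts}\label{sec:facts}

The following three results are used only for the converse implication.

\begin{enumerate}
\item[(a)] \emph{Eliashberg's classification} (\cite{El}; in this form, \cite[Theorem 1.2]{BEM}). Let $Z$ be a closed subset of a closed $3$-manifold $M$ with $M\setminus Z$ connected, and let $\zeta$ be a plane field that is contact near $Z$. The homotopy class of $\zeta$ relative to $Z$ contains a contact structure that is overtwisted on $M\setminus Z$. This structure is unique up to isotopy relative to $Z$.

\item[(b)] \emph{Existence of braids.} Every closed contact $3$-manifold has a supporting open book \cite{Gi}, and every transverse link is represented by a closed braid in it \cite[Theorem 3.2]{Pa}.

\item[(c)] \emph{Connected sums} (\cite{To}; for the local model, \cite{vK1,vK2}). The boundary connected sum $(S_1\natural S_2,\psi_1\natural\psi_2)$ of two open books supports the contact connected sum. The sum is formed along Darboux balls in small neighborhoods of the bindings. Outside these neighborhoods the pages and the contact structures do not change, so a closed braid in one summand remains a closed braid in the sum.
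\end{enumerate}

\section{Quasi-right-veering braids}\label{sec:qrv}

Fix a base point $*\in\partial S$. An \emph{arc based at $*$} is a properly embedded arc in $S\setminus P$ from $*$ to another point of $\partial S$, taken up to isotopy fixing the endpoints. Left and right are as seen when traveling along the arc from $*$.

\begin{definition}[Orderings of arcs]\label{def:order}
Let $\alpha\neq\beta$ be arcs based at $*$, placed so that they intersect minimally. Write $\alpha\ri\beta$ if $\beta$ leaves $*$ to the right of $\alpha$. Write $\alpha\dis\beta$ if, in addition, $\alpha\cap\beta=\{*\}$. Write $\alpha\sri\beta$ if there is a chain
\[
\alpha=\alpha_0\dis\alpha_1\dis\cdots\dis\alpha_k=\beta,\qquad k\ge1 .
\]
\end{definition}

\begin{definition}[Quasi-right-veering]\label{def:qrv}
A closed braid with distinguished monodromy $\psi$ is \emph{quasi-right-veering} if no arc $\alpha$, with any base point, satisfies $\psi(\alpha)\sri\alpha$.
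\end{definition}

Conjugating $\psi$ does not affect this condition.

\begin{remark}\label{rem:def}
Definition~\ref{def:order} follows the sequel \cite{IKtw}. The wording in \cite{IK} asks only that consecutive arcs have disjoint interiors, so they may share their terminal point. It is understood that they do not cobound a bigon containing marked points; see the proof of \cite[Lemma 3.7]{IK} and the comparison of the two definitions in \cite[Section 2.2]{IKtw}.

With this proviso both wordings define the same relation $\sri$. Indeed, let $a\ri b$ have disjoint interiors and a common terminal point $w$. Let $Q$ be the component of $S\setminus(a\cup b)$ containing the sector between them at $*$. If $Q$ meets $\partial S$, an arc $c$ that leaves $*$ in this sector and runs through $Q\setminus P$ to $\partial S$ satisfies $a\dis c\dis b$. Otherwise $\overline Q$ is a surface bounded by $a\cup b$, and by the proviso it has positive genus. Choose an arc $c\subset\overline Q\setminus P$ from $*$ to $w$ that does not separate $\overline Q$. The first case then applies to $(a,c)$ and to $(c,b)$.

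Theorem~\ref{thm:main} would be false without the proviso. Let $S$ be an annulus with one marked point, let $\alpha$ be a co-core, and let $\psi$ push the point once around the core. The arcs $\psi(\alpha)$ and $\alpha$ have disjoint interiors and cobound a marked bigon, and $\psi(\alpha)\ri\alpha$ for one direction of the push. Yet this braid lies in the tight $S^1\times S^2$.
\end{remark}

\section{Characterization of non-loose links}\label{sec:proof}

\begin{theorem}[{Ito--Kawamuro \cite[Theorem 4.1]{IK}}]\label{thm:main}
Let $\T$ be a transverse link in a closed contact $3$-manifold $(M,\xi)$. Then $\T$ is non-loose exactly when all closed braids that represent it, in all open books supporting $(M,\xi)$, are quasi-right-veering.
\end{theorem}

\begin{proof}
($\Rightarrow$) Let $L\subset M_\psi$ represent $\T$, and suppose that
\[
\psi(\alpha)=\alpha_0\dis\alpha_1\dis\cdots\dis\alpha_k=\alpha .
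\]
By Lemma~\ref{lem:form} it suffices to find an overtwisted disk in $(M_\psi\setminus L,\ker\lambda_K)$ for one large $K$. Extend the chain to all $i\in\Z$ by $\alpha_{i+k}=\psi^{-1}(\alpha_i)$. Each choice below is made for one period and extended by the same rule. Put $t_i=i/k$ and $\delta=1/(8k)$.

\medskip
\noindent\underline{\bf Step 1}: \emph{Disks with two fingers.}
Choose short intervals in $\partial S$, namely $J$ around $*$ and $I_i$ around the terminal point of $\alpha_i$, so that $J$, $I_{i-1}$ and $I_i$ are disjoint for each $i$. Take a regular neighborhood of $\alpha_{i-1}\cup\alpha_i$ in $S\setminus P$. It is a disk, and after an isotopy it meets the collar in the three boxes $J\times[0,1]$, $I_{i-1}\times[0,1]$ and $I_i\times[0,1]$.

A \emph{turn} $u_i$ is a smooth U-shaped arc in $I_i\times(0,1]$ joining the two corners at $r=1$. It starts along one side of the box, ends along the other, and $z$ is non-increasing on it. Given turns, remove from the neighborhood the parts of the last two boxes that lie between $\partial S$ and the turns. What remains is a disk $R_i$ with two fingers, meeting $\partial S$ in $J$; see Figure~\ref{fig:fingers}. Its frontier $f_i$ is a smooth arc with endpoints $\partial J$.

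\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.95,>=stealth]
\filldraw[fill=gray!15,rounded corners=7pt]
 (-.5,0)--(-.5,.5)--(-2.5,2)--(-2.5,3.1)--(-1.5,3.1)--(-1.5,2.2)--(0,1.3)
 --(1.5,2.2)--(1.5,3.1)--(2.5,3.1)--(2.5,2)--(.5,.5)--(.5,0);
\draw[very thick,->,rounded corners=7pt]
 (-2.5,2.5)--(-2.5,3.1)--(-1.5,3.1)--(-1.5,2.2)--(0,1.3)
 --(1.5,2.2)--(1.5,3.1)--(2.5,3.1)--(2.5,2.5);
\draw[dashed,rounded corners=7pt] (0,0)--(-.2,.8)--(-2,2.1)--(-2,3.5);
\draw[dashed,rounded corners=7pt] (0,0)--(.2,.8)--(2,2.1)--(2,3.5);
\draw[thick,->] (-1.5,0)--(1.5,0) node[right]{$z$};
\draw[thick,->] (-.8,3.5)--(-3.3,3.5) node[left]{$z$};
\draw[thick,->] (3.3,3.5)--(.8,3.5) node[left]{$z$};
\draw[dotted] (-3.3,2.5)--(-.8,2.5);
\draw[dotted] (.8,2.5)--(3.3,2.5) node[right]{$r=1$};
\node[below] at (0,0) {$*$};
\node[above] at (-2,3.5) {$\alpha_{i-1}$};
\node[above] at (2,3.5) {$\alpha_i$};
\node[left] at (-2.5,2.9) {$u_{i-1}$};
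\node[right] at (2.5,2.9) {$u_i$};
\node at (0,1.75) {$b_i$};
\node at (0,1.02) {\small $R_i$};
\end{tikzpicture}
\caption{The disk $R_i$ (shaded) and the path $u_{i-1}b_iu_i$ (bold) on its frontier. The horizontal arrows are pieces of $\partial S$.}
\label{fig:fingers}
\end{figure}

At the terminal point of an arc, $z$ increases from right to left. So $u_i$ crosses $\alpha_i$ from left to right. Since $\alpha_i$ lies to the right of $\alpha_{i-1}$, the frontier $f_i$ contains an oriented path $u_{i-1}b_iu_i$, in which $b_i$ runs back along the right side of $\alpha_{i-1}$ and out along the left side of $\alpha_i$. The arc $b_i$ does not depend on the turns, and
\[
\gamma=\cdots\, b_i\,u_i\,b_{i+1}\,u_{i+1}\cdots
\]
is a smooth immersed path in the interior of $S$.

\medskip
\noindent\underline{\bf Step 2}: \emph{A closed Legendrian curve.}
Start with any turns. Let $\tilde b_i$ be the lift of $b_i$ with initial height $t_i$. Fix $K$ so large that Lemma~\ref{lem:form} applies and that the height varies by less than $\delta$ along each $\tilde b_i$ and along the lift of each turn. The initial point of $\tilde b_{i+1}$ is then higher than the terminal point of $\tilde b_i$ by some $h_i>\delta$.

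Since $z$ is non-increasing on $u_i$, equation \eqref{eq:lift} shows that a lift of $u_i$ never descends, and that it rises in total by
\[
\frac1K\int_{u_i}\frac{2-r^2}{\rho}\,|dz| .
\]
At present this is less than $\delta$. As we push the bottom of the turn toward $\partial S$, where $\rho$ vanishes, it varies continuously and tends to infinity. So we may choose $u_i$ to make it equal to $h_i$. A lift $\tilde u_i$ of $u_i$ now joins $\tilde b_i$ to $\tilde b_{i+1}$. These pieces form a periodic lift of $\gamma$, which descends to a smooth closed Legendrian curve $\Lambda$ in $M_\psi\setminus B$. By construction,
\begin{equation}\label{eq:heights}
\tilde b_i\subset b_i\times[t_i-\delta,\,t_i+\delta],\qquad
\tilde u_i\subset u_i\times[t_i-\delta,\,t_{i+1}] .
\end{equation}

\medskip
\noindent\underline{\bf Step 3}: \emph{The sphere.}
Retract the finger of $R_i$ that follows $\alpha_{i-1}$, and the finger of $R_{i+1}$ that follows $\alpha_{i+1}$. In both cases we are left with a band that runs from $J$ along $\alpha_i$ and ends at $u_i$. Hence $f_i$ is isotopic to $f_{i+1}$ in $S\setminus P$, by an isotopy that fixes $u_i$ and a neighborhood of the two endpoints.

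Let $F_t$, $t\in\R$, be a smooth family of arcs that equals $f_i$ for $|t-t_i|\le2\delta$ and performs this isotopy between the heights $t_i+2\delta$ and $t_{i+1}-2\delta$. We have $F_{t+1}=\psi^{-1}(F_t)$, so the arcs $F_t\times\{t\}$ sweep out a closed surface $\Sigma\subset M_\psi\setminus L$. It meets each page in a single arc joining the two points of $\partial J$, and near these points it is a meridian disk $\{z=\text{const}\}$ of the binding. So $\Sigma$ is a smoothly embedded sphere.

The arc $F_t$ contains $b_i$ for $t\in[t_i-2\delta,\,t_i+2\delta]$, and it contains $u_i$ for $t\in[t_i-2\delta,\,t_{i+1}+2\delta]$. By \eqref{eq:heights}, $\Lambda$ lies on $\Sigma$, and $\partial_t$ is tangent to $\Sigma$ along $\Lambda$. On the other hand,
\[
\lambda_K(\partial_t)=K\rho>0\quad\text{along }\Lambda .
\]
Thus the contact planes are transverse to $\Sigma$ along $\Lambda$. It follows that $\Lambda$ is a nonsingular closed leaf of the characteristic foliation of $\Sigma$. In particular it is embedded, and its contact framing is the framing given by $\Sigma$. Both disks that $\Lambda$ bounds in $\Sigma$ are overtwisted disks disjoint from $L$. Hence $\T$ is loose.

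\medskip
($\Leftarrow$) Suppose that $\T$ is loose. Let $A=[0,1]\times\R/\Z$ with its product orientation, let $\tau$ be the left-handed Dehn twist of $A$, and let $(S^3,\xi_-)$ be the contact manifold supported by $(A,\tau)$. Let $V$ be the complement of an open Darboux ball in $(S^3,\xi_-)$. Embed $V$ smoothly in $M\setminus\T$, preserving orientation.

Since $V$ is a ball, $\xi$ is homotopic relative to $\T$ to a plane field that equals $\xi_-$ near $V$. By the existence part of fact (a) in Section~\ref{sec:facts}, with $Z=\T\cup V$, we may take this plane field to be a contact structure that is overtwisted on $M\setminus Z$. Since $\T$ is loose, the uniqueness part, with $Z=\T$, shows that it is isotopic to $\xi$ relative to $\T$. Therefore
\[
(M,\xi,\T)\cong(M',\xi',\T)\,\#\,(S^3,\xi_-)
\]
for some closed contact manifold $(M',\xi')$, with the sum taken away from $\T$.

By (b), a closed braid with some monodromy $\psi'$ on $(S',P)$ represents $\T$ in $(M',\xi')$. The connected sum does not depend on the choice of Darboux ball in the connected manifold $M'\setminus\T$ \cite[Sections 2.6 and 4.12]{Ge}, so we may form it at the binding. By (c), the closed braid with monodromy $\psi=\psi'\natural\tau$ on $(S'\natural A,P)$ represents $\T$ in $(M,\xi)$.

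For $j=0,1,2$, let $\alpha_j\subset A$ be the image of the straight segment from $(0,0)$ to $(1,1-j/2)$ in $[0,1]\times\R$. We may attach the band of the boundary sum away from these three arcs. Then
\[
\psi(\alpha_2)=\alpha_0\dis\alpha_1\dis\alpha_2 ,
\]
so this braid is not quasi-right-veering.
\end{proof}

\begin{remark}
The curve $\Lambda$ winds once around the open book, so it separates the two points of $\Sigma\cap B$. Each of the two overtwisted disks in Step~3 therefore misses $L$ and meets the binding exactly once. Compare the depth-one criterion in \cite[Theorem 5.5]{IK}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BEM} M. S. Borman, Y. Eliashberg and E. Murphy,
\emph{Existence and classification of overtwisted contact structures in all dimensions},
Acta Math. 215 (2015), 281--361.

\bibitem{El} Y. Eliashberg,
\emph{Classification of overtwisted contact structures on $3$-manifolds},
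Invent. Math. 98 (1989), 623--637.

\bibitem{FLO} P. Feller, L. Lewark and M. Orbegozo Rodriguez,
\emph{Monodromies of surfaces in $3$-manifolds, right-veeringness, and primeness of links},
arXiv:2509.09615.

\bibitem{Ge} H. Geiges,
\emph{An introduction to contact topology},
Cambridge Stud. Adv. Math. 109, Cambridge University Press, 2008.

\bibitem{Gi} E. Giroux,
\emph{G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures},
Proceedings of the International Congress of Mathematicians (Beijing, 2002), Vol. II, 405--414.

\bibitem{Go} N. Goodman,
\emph{Overtwisted open books from sobering arcs},
Algebr. Geom. Topol. 5 (2005), 1173--1195.

\bibitem{HKM} K. Honda, W. H. Kazez and G. Mati\'c,
\emph{Right-veering diffeomorphisms of compact surfaces with boundary},
Invent. Math. 169 (2007), 427--449.

\bibitem{IKfol} T. Ito and K. Kawamuro,
\emph{Open book foliation},
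Geom. Topol. 18 (2014), 1581--1634.

\bibitem{IKvis} T. Ito and K. Kawamuro,
\emph{Visualizing overtwisted discs in open books},
Publ. Res. Inst. Math. Sci. 50 (2014), 169--180.

\bibitem{IK} T. Ito and K. Kawamuro,
\emph{Quasi-right-veering braids and non-loose links},
Algebr. Geom. Topol. 19 (2019); arXiv:1601.07084. Statement numbers refer to the arXiv version.

\bibitem{IKtw} T. Ito and K. Kawamuro,
\emph{Twist left-veering open books, overtwistedness, looseness and virtual looseness},
arXiv:1909.05993.

\bibitem{vK1} O. van Koert,
\emph{Lecture notes on stabilization of contact open books},
arXiv:1012.4359.

\bibitem{vK2} O. van Koert,
\emph{A Reeb flow on the three-sphere without a disk-like global surface of section},
arXiv:1902.01172.

\bibitem{Pa} E. Pavelescu,
\emph{Braiding knots in contact $3$-manifolds},
Pacific J. Math. 253 (2011), 475--487.

\bibitem{TW} W. P. Thurston and H. E. Winkelnkemper,
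\emph{On the existence of contact forms},
Proc. Amer. Math. Soc. 52 (1975), 345--347.

\bibitem{To} I. Torisu,
\emph{Convex contact structures and fibered links in $3$-manifolds},
Int. Math. Res. Not. 2000, no. 9, 441--454.

\bibitem{Wa} A. Wand,
\emph{Tightness is preserved by Legendrian surgery},
Ann. of Math. (2) 182 (2015), 723--738.

\end{thebibliography}

\end{document}
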